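\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\WF}{\mathcal{WF}(n)}
\newcommand{\tM}{\widetilde M}
\newcommand{\xO}{{\rm O}}
\newcommand{\dM}{d_{\overline M}}
\newcommand{\dWF}{d_{\mathcal{WF}}}
\newcommand{\od}{\overline d}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Weighted flags: a short proof of the completion theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buet and Pennec proved that the space of weighted flags is the metric completion of its principal stratum for a family of pinched Riemannian metrics. We give a short proof. On the compact product of the simplex with the complete flag manifold, the metric defines a pseudo-distance, which vanishes exactly on pairs of points representing the same weighted flag. One deformation of paths then identifies all the distances involved, and compactness identifies the topology. We also give a short proof of the other theorem of Buet and Pennec, on the structure of flagfolds with locally bounded first variation.
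\end{abstract}

\maketitle

\section*{Introduction}

A covariance matrix describes a data set in several dimensions at once. Its eigenvectors determine nested subspaces, and the gaps between its eigenvalues tell how significant each subspace is. Buet and Pennec \cite{BP} call this information a \emph{weighted flag}. When a gap closes, the corresponding subspace is lost, so that the space $\WF$ of weighted flags of $\R^n$ is made of cells of various dimensions. They endow the cells with Riemannian metrics $g$ in which rotating a subspace becomes cheap as its weight tends to zero.

\emph{The completion theorem.} The main result of \cite{BP} on this geometry is that $\WF$, with its quotient topology, is the completion of the dense cell $(M(n),g)$, and that the distance of the completion can be computed along paths crossing the other cells \cite[Theorem 4.8, Propositions 4.5 and 4.10]{BP}. The original proof is the only one we know. It compares convergent sequences for the two topologies, in both directions, through Riemannian submersions between flag manifolds (Proposition 4.5). It then reroutes a path around each point where it leaves $M(n)$, with an estimate for every inserted arc (Proposition 4.7). Paths that run inside a lower cell need a further approximation (Proposition 4.10).

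\emph{Pinching a product.} For $n=2$, the metric reads $2\,d\mu_1^2+f(\mu_1,0)^2d\theta^2$ on a cylinder, and $\WF$ is the cone obtained by collapsing one boundary circle. In metric geometry such a space is constructed by defining a pseudo-distance on the product and identifying points at distance zero; see the warped products with vanishing warping function of Alexander and Bishop \cite{AB}, and also \cite{AKP}. We borrow this point of view. For $n\geq3$ different rotations are pinched at different rates, and we use no result on warped products.

\subsection*{Main contributions and comparison with the original proofs}
Theorem~\ref{thm:completion} is the completion theorem, together with the statements on the topology and on the equality of the distances. We prove it on the product $\tM$ of the closed simplex with the complete flag manifold, where $g$ is a continuous, possibly degenerate, quadratic form. This has two advantages. First, $\tM$ is compact, so that the comparison of topologies reduces to separating two \emph{fixed} points, which is done by differentiating a projector. Second, the different representatives of a weighted flag are joined in $\tM$ by paths of length exactly zero. There is then nothing to estimate at a change of cell, and a single deformation replaces both approximation arguments.

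Several ingredients are present in \cite{BP}: the space $\tM$ serves there to define $C^1$ paths, and the proofs quoted above use block rotations, a shift of the weights towards the barycentre, and the fact that short paths keep positive weights away from zero. Our contribution is the reduction to a pseudo-distance on $\tM$, which removes the rest of the argument. No result of \cite{BP} is used.

The other theorem of \cite{BP} concerns \emph{flagfolds}, which are Radon measures on $\Omega\times\WF$, and gives conditions for a flagfold to be a sum of varifolds \cite[Theorem 7.10]{BP}. We reprove it as Theorem~\ref{thm:structure}. As in \cite{BP}, and following Allard \cite{Allard}, we test the first variation on a radial field. Keeping a polynomial cut-off makes the monotonicity formula for balls unnecessary, and an averaging argument replaces the induction on the dimension.

\section*{Notations}

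\begin{itemize}
\item $\Delta(n)=\{\mu\in[0,1]^n:\ \mu_1+\dots+\mu_n=1\}$. Norms are Euclidean, also for matrices.
\item $G_{k,n}$ is the Grassmannian, and $\Pi_P$ is the orthogonal projector onto $P\in G_{k,n}$.
\item $J_k={\rm diag}(1,\dots,1,0,\dots,0)$ has rank $k$. For $U\in\xO(n)$, $\Pi_k(U)=UJ_kU^T$ is the projector onto the span of the first $k$ columns of $U$.
\item For $i<j$, $\mu_{i\to j}=(0,\dots,0,\mu_i,\dots,\mu_{j-1},0,\dots,0)$, each $\mu_k$ staying in position $k$.
\item $f:[0,1]^n\to\R_+$ is a fixed continuous function that vanishes at $0$ and nowhere else. In \cite{BP} it is also Lipschitz, and $C^2$ away from $0$; we do not need this.
\end{itemize}

\section{Weighted flags and the length of paths}\label{sec:def}

This section recalls the objects introduced in \cite{BP} and checks the few facts about them that we need. Section~\ref{sub:cells} describes the space and its cells, and Section~\ref{sub:length} defines the three distances to be compared.

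\subsection{The quotient space and its cells}\label{sub:cells}

\begin{definition}[Weighted flags]
The space $\WF$ is the topological quotient of $\Delta(n)\times\xO(n)$ by the relation
\[
(\mu,U)\sim(\nu,V)\quad\Longleftrightarrow\quad\mu=\nu\ \text{ and }\ \Pi_k(U)=\Pi_k(V)\text{ whenever }\mu_k>0 .
\]
\end{definition}

The space $\WF$ is compact. It is Hausdorff, because $(\mu,U)\mapsto(\mu_k\Pi_k(U))_{1\le k\le n}$ induces a continuous injection of $\WF$ into a Euclidean space.

Let $K\subset\{1,\dots,n\}$ be nonempty. Cutting $\{1,\dots,n\}$ after each element of $K$ divides it into blocks. Let $H_K\subset\xO(n)$ be the group of block diagonal matrices, and let $\cF_K=\xO(n)/H_K$ be the corresponding flag manifold. Thus $V\in UH_K$ if and only if $\Pi_k(U)=\Pi_k(V)$ for all $k\in K$. We set
\[
\Delta_K=\{\mu\in\Delta(n):\ \mu_k=0\text{ for }k\notin K\},\qquad
M(K)=\{\mu\in\Delta_K:\ \mu_k>0\text{ for }k\in K\}\times\cF_K .
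\]
The natural map $\Delta_K\times\cF_K\to\WF$ is continuous and is injective on $M(K)$. The \emph{cells} $M(K)$ thereby form a partition of $\WF$.

For $K=\{1,\dots,n\}$ we write $M(n)$ for the cell, $\cF=\xO(n)/\{\pm1\}^n$ for the flag manifold, $[U]$ for the class of $U$ in $\cF$, and
\[
\pi:\tM=\Delta(n)\times\cF\longrightarrow\WF
\]
for the natural map, which is onto. The manifold $\cF$ is connected, being an image of ${\rm SO}(n)$.

\subsection{Lengths and distances}\label{sub:length}

Consider a piecewise $C^1$ path $(\mu,U)$ in $\Delta(n)\times\xO(n)$, and let $B=(b_{ij})=U^T\dot U$, a skew-symmetric matrix. Its length is
\begin{equation}\label{eq:length}
\ell(\mu,U)=\int\Big(|\dot\mu|^2+\sum_{i<j}f(\mu_{i\to j})^2\,b_{ij}^2\Big)^{1/2}dt .
\end{equation}

A $C^1$ path in $\Delta_K\times\cF_K$ can be cut into finitely many pieces that have $C^1$ lifts to $\Delta_K\times\xO(n)$, since $\xO(n)\to\cF_K$ has smooth local sections. The integrand in \eqref{eq:length} does not depend on the lift. Indeed, for $\mu\in\Delta_K$ the vector $\mu_{i\to j}$ depends only on the blocks containing $i$ and $j$, and it vanishes when these are the same. So only the norms of the off-diagonal blocks of $B$ matter. Replacing $U$ by $UR$, with $R(t)\in H_K$, turns $B$ into $R^TBR+R^T\dot R$ and preserves these norms.

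Hence $\ell$ is defined for piecewise $C^1$ paths in $\Delta_K\times\cF_K$, and in particular in $\tM$. On $M(K)$ all off-diagonal blocks have positive coefficients, and the quadratic form in \eqref{eq:length} is the Riemannian metric $g$ of \cite{BP}.

\begin{definition}[The three distances]
A continuous path $\gamma:[0,1]\to\WF$ is \emph{admissible} if there is a finite subdivision such that, on each of its open intervals, $\gamma$ stays in one cell $M(K)$ and extends to a $C^1$ path in $\Delta_K\times\cF_K$ on the closed interval. Its length $L(\gamma)$ is the sum of the lengths $\ell$ of these extensions. We denote by
\begin{itemize}
\item $\dWF$ the infimum of $L$ over all admissible paths joining two given weighted flags;
\item $\dM$ the infimum over those for which every cell used is $M(n)$;
\item $d_g$ the Riemannian distance of $M(n)$, that is, the infimum over those lying entirely in $M(n)$.
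\end{itemize}
\end{definition}

By definition $\dWF\le\dM$ on $\WF$, and $\dM\le d_g$ on $M(n)$.

\section{The completion theorem}\label{sec:completion}

We now introduce a pseudo-distance $D$ on $\tM$. Proposition~\ref{prop:zero} determines where it vanishes, and Proposition~\ref{prop:equal} shows that it computes the three distances above. Theorem~\ref{thm:completion} follows by compactness.

For $p,q\in\tM$, let
\[
D(p,q)=\inf\{\ell(c):\ c\text{ is a piecewise }C^1\text{ path from }p\text{ to }q\text{ in }\tM\}.
\]
This function is symmetric and satisfies the triangle inequality. Let $d_\cF$ be the distance on $\cF$ given by the Riemannian metric $\sum_{i<j}b_{ij}^2$. Moving first the weights along a segment, and then the flag, we get
\begin{equation}\label{eq:upper}
D\big((\mu,[U]),(\nu,[V])\big)\le|\mu-\nu|+(\max f)\,d_\cF([U],[V]).
\end{equation}

\begin{proposition}\label{prop:zero}
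For $p,q\in\tM$, we have $D(p,q)=0$ if and only if $\pi(p)=\pi(q)$.
\end{proposition}

\begin{proof}
Write $p=(\mu,[U])$ and $q=(\nu,[V])$, and let $K=\{k:\mu_k>0\}$.

{\bf Step 1:} Assume $\pi(p)=\pi(q)$, so that $\mu=\nu$ and $V=UR$ with $R\in H_K$. Changing the signs of some columns of $V$ does not change $[V]$, so we may assume that each block of $R$ has determinant $1$. Then $R$ is joined to the identity by a smooth path $R(t)$ in $H_K$. Along $t\mapsto(\mu,[UR(t)])$ the weights are constant and $B=R(t)^T\dot R(t)$ is block diagonal. This path therefore has length zero.

{\bf Step 2:} Assume $D(p,q)=0$. Any path $c(t)=(\mu(t),[U(t)])$ from $p$ to $q$ satisfies $|\mu(t)-\mu|\le\ell(c)$ for all $t$. In particular $\mu=\nu$. Fix $k\in K$ and put
\[
\kappa=\min\{f(x):\ x\in[0,1]^n,\ x_k\ge\mu_k/2\}>0 .
\]
If $\ell(c)\le\mu_k/2$, then $\mu_k(t)\ge\mu_k/2$ for all $t$, and so $f(\mu_{i\to j}(t))\ge\kappa$ whenever $i\le k<j$. Since $\frac{d}{dt}\Pi_k(U(t))=U(t)(BJ_k-J_kB)U(t)^T$, we obtain
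\[
\Big|\frac{d}{dt}\Pi_k(U(t))\Big|^2=2\sum_{i\le k<j}b_{ij}^2\le\frac{2}{\kappa^2}\sum_{i<j}f(\mu_{i\to j}(t))^2\,b_{ij}^2 .
\]
Hence $|\Pi_k(U)-\Pi_k(V)|\le\sqrt2\,\ell(c)/\kappa$. As $\ell(c)$ can be taken arbitrarily small, $\Pi_k(U)=\Pi_k(V)$. This holds for every $k\in K$, so $\pi(p)=\pi(q)$.
\end{proof}

\begin{proposition}\label{prop:equal}
For all $p,q\in\tM$,
\[
D(p,q)=\dWF(\pi(p),\pi(q))=\dM(\pi(p),\pi(q)).
\]
If $p,q\in M(n)$, this number is also $d_g(p,q)$.
\end{proposition}

\begin{proof}
Since $\dWF\le\dM\le d_g$, it is enough to bound $\dWF$ from below and $\dM$, $d_g$ from above.

{\bf Step 1:} Let $\gamma$ be admissible from $\pi(p)$ to $\pi(q)$. After refining the subdivision, each of its pieces has a $C^1$ lift $(\mu,U)$ on a closed interval. Projecting these lifts to $\tM$ gives paths $c_1,\dots,c_N$ with $\sum_a\ell(c_a)=L(\gamma)$. We have $\pi\circ c_a=\gamma$ on the corresponding open interval, and hence on the closed one, since $\WF$ is Hausdorff. By Proposition~\ref{prop:zero}, the end of $c_a$ is at $D$-distance zero from the start of $c_{a+1}$. The same holds for $p$ and the start of $c_1$, and for the end of $c_N$ and $q$. The triangle inequality gives $D(p,q)\le L(\gamma)$.

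{\bf Step 2:} Let $c=(\mu,[U]):[0,1]\to\tM$ be piecewise $C^1$ from $p$ to $q$. With $\beta=(\frac1n,\dots,\frac1n)$ and $0<\epsilon<1$, set
\[
c_\epsilon=(\mu^\epsilon,[U]),\qquad\mu^\epsilon(t)=\mu(t)+\epsilon\,t(1-t)\,(\beta-\mu(t)).
\]
This path also joins $p$ to $q$, and it lies in $M(n)$ for $0<t<1$. Thus $\pi\circ c_\epsilon$ competes in the definition of $\dM(\pi(p),\pi(q))$, and in that of $d_g(p,q)$ when $p,q\in M(n)$. As $\epsilon\to0$, both $\mu^\epsilon\to\mu$ and $\dot\mu^\epsilon\to\dot\mu$ uniformly, so $\ell(c_\epsilon)\to\ell(c)$ by \eqref{eq:length} and the continuity of $f$. Taking the infimum over $c$ gives the upper bounds.
\end{proof}

\begin{theorem}[Buet--Pennec]\label{thm:completion}
The functions $\dM$ and $\dWF$ are equal, and they define a distance that induces the quotient topology of $\WF$. With this distance, $\WF$ is a compact length space, and it is the completion of $(M(n),d_g)$.
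\end{theorem}

\begin{proof}
By Propositions~\ref{prop:zero} and~\ref{prop:equal}, $d:=\dM=\dWF$ is a distance on $\WF$, and it restricts to $d_g$ on $M(n)$.

By \eqref{eq:upper}, the map $\pi:\tM\to(\WF,d)$ is continuous. The identity of $\WF$ is therefore continuous from the quotient topology to the topology of $d$. The first is compact and the second is Hausdorff, so they coincide. In particular $(\WF,d)$ is compact, hence complete. As $M(n)$ is dense in $\tM$, it is dense in $(\WF,d)$, which is thus its completion.

Finally, an admissible path satisfies $d(\gamma(s),\gamma(t))\le L(\gamma_{|[s,t]})$ for $s<t$. Its length for $d$ is then at most $L(\gamma)$, so $d$ is a length distance.
\end{proof}

\section{The structure theorem for flagfolds}\label{sec:flagfolds}

This section is independent of Section~\ref{sec:completion}. After recalling the definitions, we show in Proposition~\ref{prop:decay} that the average dimension of a flagfold controls the decay of its mass. Theorem~\ref{thm:structure} then follows by comparing each dimension with this average.

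\subsection{Layers and first variation}

A weighted flag $S$ has weights $\mu_k(S)$ and, when $\mu_k(S)>0$, a $k$-dimensional subspace $E_k(S)$. For $P\in G_{k,n}$, let $i(P)$ be the weighted flag with $\mu_k=1$ and $E_k=P$. Let $\Omega\subset\R^n$ be open. A \emph{$k$-varifold} $V$ is a Radon measure on $\Omega\times G_{k,n}$, and a \emph{flagfold} $W$ is a Radon measure on $\Omega\times\WF$. Their projections on $\Omega$ are written $\|V\|$ and $\|W\|$, and $\widehat V=({\rm id},i)_\#V$. The \emph{layers} $V_1,\dots,V_n$ of $W$ and its \emph{first variation} are defined by
\[
\int\psi\,dV_k=\int\mu_k(S)\,\psi(x,E_k(S))\,dW(x,S),\qquad
\delta W=\sum_{k=1}^n\delta V_k ,
\]
where $\delta V_k(X)=\int{\rm tr}(\Pi_P\nabla X(x))\,dV_k(x,P)$ for $X\in C^1_c(\Omega,\R^n)$. The first variation is \emph{locally bounded} if $\delta W$ is a vector Radon measure; its total variation is then written $|\delta W|$.

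Since $\sum_k\|V_k\|=\|W\|$, we can write $\|V_k\|=\theta_k\|W\|$ with Borel functions $\theta_k\ge0$ of sum $1$. (In \cite{BP}, $\theta_k(x)$ is written $\mu_k(x)$.) The average dimension at $x$ is $\od(x)=\sum_kk\,\theta_k(x)$.

We use two classical theorems.
\begin{itemize}
\item \emph{Differentiation of measures} \cite[Theorem 2.22]{AFP}. If $\sigma$ and $m$ are Radon measures on $\Omega$, then for $m$-a.e.\ $x$ the ratio $\sigma(B_r(x))/m(B_r(x))$ has a finite limit as $r\to0$. This limit is the density of the absolutely continuous part of $\sigma$ with respect to $m$.
\item \emph{Allard's rectifiability theorem} \cite[5.5]{Allard}, \cite[\S42]{Simon}. A $k$-varifold $V$ with locally bounded first variation and with $\liminf_{r\to0}r^{-k}\|V\|(B_r(x))>0$ for $\|V\|$-a.e.\ $x$ is rectifiable. That is, $V=\theta\,\mathcal H^k_{|M}\otimes\delta_{T_xM}$ for some countably $k$-rectifiable set $M$ and some multiplicity $\theta$.
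\end{itemize}
As in \cite{BP}, Allard's theorem serves only for the last sentence of Theorem~\ref{thm:structure}.

\subsection{Decay of the mass and splitting}

\begin{proposition}\label{prop:decay}
Let $W$ be a flagfold with locally bounded first variation. For $\|W\|$-a.e.\ $x$ and every $s<\od(x)$, we have $\|W\|(B_r(x))=o(r^s)$ as $r\to0$.
\end{proposition}

\begin{proof}
Let $m=\|W\|$. Fix a point $x\in{\rm spt}\,m$ where the ratio of $|\delta W|$ to $m$ on balls has a finite limit, and where that of $\|V_k\|$ to $m$ tends to $\theta_k(x)$ for each $k$. Translate so that $x=0$. For small $r>0$, set
\[
u(y)=(r^2-|y|^2)_+,\qquad I(r)=\int u^2\,dm>0,\qquad\text{so that}\quad I'(r)=4r\int u\,dm .
\]
The field $X(y)=u(y)^2y$ belongs to $C^1_c(\Omega,\R^n)$. For $P\in G_{k,n}$,
\[
{\rm tr}(\Pi_P\nabla X)=ku^2-4u\,|\Pi_Py|^2\ge ku^2-4u\,|y|^2=(k+4)u^2-4r^2u .
\]
Integrating against $V_k$, summing over $k$, and using $|X|\le ru^2$, we get
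\begin{equation}\label{eq:ode}
rI'(r)\ge\sum_{k=1}^n(k+4)\int u^2\,d\|V_k\|-r\int u^2\,d|\delta W| .
\end{equation}
Now $u^2=\int_0^r4t(r^2-t^2)\mathbf 1_{B_t}\,dt$ is a positive combination of indicator functions of balls of radius at most $r$. By the choice of $x$, the right-hand side of \eqref{eq:ode} is therefore $(\od(x)+4+o(1))\,I(r)$.

Choose $s<s'<\od(x)$. Then $r^{-s'-4}I(r)$ is nondecreasing for small $r$, and so it stays bounded as $r\to0$. Since $I(2r)\ge9r^4m(B_r)$, we conclude that $m(B_r)=O(r^{s'})=o(r^s)$.
\end{proof}

\begin{theorem}[Buet--Pennec]\label{thm:structure}
Let $W$ be a flagfold with locally bounded first variation. Assume that, for each $k$,
\[
\liminf_{r\to0}r^{-k}\|V_k\|(B_r(x))>0\qquad\text{for }\|V_k\|\text{-a.e.\ }x .
\]
Then $\od(x)\in\{1,\dots,n\}$ and $\theta_{\od(x)}(x)=1$ for $\|W\|$-a.e.\ $x$, and $W=\widehat{V_1}+\dots+\widehat{V_n}$. If moreover each $\delta V_k$ is a Radon measure, then each $V_k$ is rectifiable, that is, $W$ is a rectifiable flagfold.
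\end{theorem}

\begin{proof}
For $\|W\|$-a.e.\ $x$, the density assumption holds at $x$ for every $k$ with $\theta_k(x)>0$. Since $\|V_k\|\le\|W\|$, Proposition~\ref{prop:decay} forces $k\ge\od(x)$ for each such $k$. All the terms of
\[
\sum_{k=1}^n\big(k-\od(x)\big)\,\theta_k(x)=0
\]
are thus nonnegative, hence zero. So $\theta_k(x)>0$ only for $k=\od(x)$, which is the first assertion.

The sets $A_k=\{\theta_k=1\}$ therefore cover $\|W\|$-almost all of $\Omega$, and
\[
\int_{A_k\times\WF}(1-\mu_k(S))\,dW(x,S)=\sum_{j\ne k}\|V_j\|(A_k)=0 .
\]
So for $W$-a.e.\ $(x,S)$ one of the weights of $S$ equals $1$. For such $S$, and any $\psi\in C_c(\Omega\times\WF)$, we have $\psi(x,S)=\sum_k\mu_k(S)\,\psi(x,i(E_k(S)))$. Integrating against $W$ gives $W=\sum_k\widehat{V_k}$. The last assertion follows by applying Allard's theorem to each layer.
\end{proof}

\begin{remk}
Buet and Pennec ask whether the layers are rectifiable when only $\delta W$ is assumed to be a Radon measure. That question is not addressed here.
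\end{remk}

\end{document}
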